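# Infinitely many violations of Friedlander's inequality on smooth surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the Dirichlet eigenvalues $\lambda_k$ and the Neumann eigenvalues $\mu_k$ of a compact surface. Friedlander's inequality $\mu_{k+1}\le\lambda_k$ holds for all large $k$ when the periodic billiard trajectories have measure zero. We show that every compact connected surface with boundary carries a smooth metric for which it fails infinitely often. The Dirichlet-to-Neumann map of this metric is positive at arbitrarily high energies. On the disc, the metric can be taken arbitrarily close to that of a spherical cap.

## 1. Introduction

Let $(M,g)$ be a smooth compact connected Riemannian surface with non-empty boundary. Denote by $\lambda_1\le\lambda_2\le\dots$ and $0=\mu_1\le\mu_2\le\dots$ the Dirichlet and Neumann eigenvalues of the non-negative Laplacian $\Delta_g$, and by $N_D$ and $N_N$ their counting functions. The variational principle gives $\mu_k\le\lambda_k$. Friedlander's inequality is the stronger statement
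$$\mu_{k+1}\le\lambda_k. \tag{1}$$
It can fail for small $k$ on a curved surface, and the question is whether it always holds for large $k$. We show in Theorem 5.1 that it does not: every $M$ carries a $C^\infty$ metric with $\lambda_k<\mu_{k+1}$ for infinitely many $k$. The same happens for planar membranes with a smooth positive density (Corollary 5.2).

For Euclidean domains, (1) was conjectured by Payne, who had treated convex planar domains [12]. It was proved by Friedlander [6], and in strict form by Filonov [4]. Rohleder [13] obtained $\mu_{k+2}\le\lambda_k$ for simply connected planar domains.

Mazzeo [10] carried Friedlander's method over to manifolds and pointed out that $\lambda_1<\mu_2$ on spherical caps larger than a hemisphere. Sufficient conditions for inequalities of this type are given by Hua, Münch and Zhang [8] on surfaces, and by Schmatzler [16] for inhomogeneous membranes.

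At high energy, the known asymptotics favour (1) by a wide margin. If the periodic billiard trajectories have measure zero, Ivrii's two-term Weyl law [9, 14] gives
$$N_N(E)-N_D(E)\sim\frac{|\partial M|}{2\pi}\sqrt E .$$
For every metric, the heat trace expansion [11] gives the same relation on average. Freitas and Gama [5] use the two-term law to obtain growing index shifts in (1), and they discuss the role of the non-periodicity condition. The hemisphere violates that condition and has equality in (1) infinitely often. To our knowledge, no smooth surface was known on which (1) fails infinitely often. Such a surface must have $N_N-N_D=0$ on an unbounded sequence of intervals.

We start from a round sphere with small holes. Most spherical harmonics of a given degree do not feel the holes, so they form a large space of quasimodes at one energy. A tiny perturbation couples them to the waves that reach the boundary. A second, smaller perturbation tunes them so that they add a large positive term to the Dirichlet-to-Neumann map. Both perturbations are supported on very small discs. Most great circles therefore survive, and the step can be repeated.

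That attached resonators dominate the spectrum near their own frequency is a familiar principle, see for example Schenker and Aizenman [15]. The tuning uses a quantitative form of a result of Colin de Verdière [2] (see also [7]): every symmetric matrix on an eigenspace of $S^2$ is the compression of a potential.

In Section 2, we introduce the class of metrics and the quasimodes.

In Section 3, we construct the coupling potential by a random choice.

In Section 4, we tune the quasimodes and reverse (1) at one large index.

In Section 5, we iterate and obtain the final results. Two facts about spherical harmonics are proved in the Appendix.

The argument is specific to dimension two and to the $C^\infty$ category. We make no claim about higher dimensions or real analytic metrics.

## 2. A space of quasimodes

Let $b\ge1$ be the number of boundary circles of $M$. Choose points $p_0,\dots,p_b$ on the unit sphere $S^2$ and $0<\kappa\le1/10$ such that their mutual distances exceed $10\kappa$. We fix
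$$\eta:=\frac{\kappa}{100},\qquad 0<\delta<\frac{\eta}{6(b+1)},\qquad S:=S^2\setminus\bigcup_{j=0}^bB(p_j,\delta).$$
Discs, radii and distances always refer to the round metric.

We realize $M$ by gluing a compact surface with one boundary circle to $S$ along $\partial B(p_0,\delta)$. Let $\Omega_j$ be the compact part of $M$ enclosed by the circle $\partial B(p_j,5\delta)$. Thus $\Omega_0$ contains the glued piece, and $\Omega_1,\dots,\Omega_b$ are collars of $\partial M$.

For $\ell\in\mathbb N$ we set
$$E:=\ell(\ell+1),\qquad h:=(\ell+\tfrac12)^{-1}.$$
We write $\mathcal H_\ell$ for the real spherical harmonics of degree $\ell$. The $L^2$-orthogonal projector onto a space $\mathcal X$ is denoted by $\Pi_{\mathcal X}$, and $\Pi:=\Pi_{\mathcal H_\ell}$.

**Definition 2.1 (Admissible metric).** A smooth metric $g$ on $M$ is *admissible* if the following hold.

1. On $S$ we have $g=\rho\,g_{S^2}$ with $|\nabla\log\rho|<1$, and $\rho=1$ on $\Omega_1,\dots,\Omega_b$.
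2. We have $\rho=1$ outside a finite union $Z\subset S^2$ of closed discs. These include the discs $\overline B(p_j,6\delta)$, and their radii add up to less than $\eta$.
3. The area of $M$ is less than $4\pi(1+\eta)$.
4. For all large $\ell$, the Dirichlet spectrum of $\Omega_0$ has distance at least $\ell^{-2}$ from $E$.

**Lemma 2.2 (Existence).** *Let $g_*$ be a metric which is round on $S$ and satisfies condition 3. Then $g_*$ is a $C^\infty$ limit of admissible metrics conformal to it.*

*Proof.* Multiply $g_*$ by $1+(c-1)\chi$, where $\chi=1$ on $\Omega_0$ and $\chi=0$ on $S\setminus B(p_0,6\delta)$. Conditions 1–3 hold for $c$ near $1$. The Dirichlet eigenvalues of $\Omega_0$ are divided by $c$. By Weyl's law, the set of $c\in[1,2]$ violating the bound in condition 4 at a given $\ell$ has measure $O(\ell^2\cdot\ell^{-4})$. By the Borel–Cantelli lemma, condition 4 holds for almost every $c$. ∎

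Such metrics $g_*$ exist, because the glued piece can be given arbitrarily small area. Until the end of Section 4 we fix an admissible metric $g$.

**Lemma 2.3 (Long geodesic arcs).** *Every geodesic through a point of $\operatorname{int}S$ has, in one of its two directions, an initial arc in $\operatorname{int}S$ whose endpoints are at distance at least $\kappa$.*

*Proof.* Parametrize the geodesic $x(t)\in\mathbb R^3$ by round arclength. Its round geodesic curvature is at most $\frac12|\nabla\log\rho|$, so $|x''+x|<\frac12$.

At most one $p_j$ is within distance $3\kappa$ of $x(0)$. If there is one, choose the direction in which $(x\cdot p_j)'(0)\le0$. For $0\le t\le2\kappa$ we have $(x\cdot p_j)''\le\frac12-\cos5\kappa<0$, so the arc moves away from $p_j$. It stays at distance more than $\kappa$ from the other points $p_i$. Finally, $|x''|\le2$ gives $|x(2\kappa)-x(0)|\ge2\kappa-4\kappa^2\ge\kappa$. ∎

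We work with sequences indexed by $\ell$ in an infinite subset of $\mathbb N$. We omit the index and ignore finitely many terms. A sequence is *moderate* if its norm is $O(h^{-N})$ for some $N$. It is *negligible*, or $O(h^\infty)$, if its norm is $O(h^N)$ for every $N$. We write $\approx$ for equality up to a negligible term. If a sequence of non-negative numbers has no negligible subsequence, then it is bounded below by a power of $h$.

We use the following standard facts on semiclassical wavefront sets, see [3, Appendix E] and [17].

**(W1)** Let $u$ be moderate and $(\Delta_g-E)u$ negligible in $L^2$ on an open subset of $\operatorname{int}M$. For a cutoff $\chi$ supported there, $\chi u$ is compactly microlocalized up to an $H^1$-negligible error. The set $\mathrm{WF}(u)$ consists of unit covectors. It is invariant under the geodesic flow as long as the geodesics stay in the open set.

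**(W2)** For moderate, compactly microlocalized sequences the following hold.

- Derivatives of order $j$ are $O(h^{-N-j})$, with $N$ independent of $j$.
- The sequence and its derivatives are negligible near compact sets over which it has no wavefront set.
- Sequences with disjoint wavefront sets have negligible inner product.
- The wavefront set of a product lies in the fibrewise sum of the wavefront sets.
- Pseudodifferential operators do not enlarge wavefront sets.
- On $S^2$, away from the zero section, $e^{-it\sqrt{\Delta+1/4}}$ transports wavefront sets along the geodesic flow, uniformly for bounded $t$.

Let $\mathbb G\cong\mathbb{RP}^2$ be the space of unoriented great circles, with its invariant probability measure. The circles meeting a disc of radius $r$ have measure at most $r$. The circles separating two points at distance $r$ have measure $r/\pi$.

**Definition 2.4 (Patches).** Let $\gamma\in\mathbb G$ and $0<a<1$. The *patch* $U$ with centre $\gamma$ and measure $a$ is the closed ball of circles whose angle $\alpha$ with $\gamma$ satisfies $\cos\alpha\ge1-a$. We denote by $\mathcal H(U)\subset\mathcal H_\ell$ the span of the harmonics of order $|m|\ge(1-a)\ell$ about the axis of $\gamma$.

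We have $\dim\mathcal H(U)=2a\ell+O(1)$. The angular momentum of a unit covector about the axis is $\pm\cos\alpha$. Hence the wavefront set of a moderate sequence in $\mathcal H(U)$ is tangent to circles in $U$. That of a moderate sequence in $\mathcal H_\ell\cap\mathcal H(U)^\perp$ avoids the circles in $\operatorname{int}U$. In particular, the spaces attached to finitely many disjoint patches are orthogonal up to negligible errors, and their sum is direct.

Enlarge the discs of $Z$ slightly to obtain a compact set $Z^+$ with $Z\subset\operatorname{int}Z^+$, the radii still adding up to less than $\eta$. The circles missing $Z^+$ form an open set of measure greater than $1-\eta$. By Vitali's covering theorem, it contains finitely many disjoint patches of total measure greater than $1-\eta$. Let $C\subset\mathbb G$ be their union, and let $\mathcal G\subset\mathcal H_\ell$ be the sum of the corresponding spaces.

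Fix a smooth function $0\le\omega\le1$ which vanishes near all $\overline B(p_j,5\delta)$ and equals $1$ outside the discs $B(p_j,6\delta)$. Multiplication by $\omega$ turns functions on $S^2$ into functions on $M$.

**Definition 2.5 (Quasimodes).** We set $\mathcal R:=\omega\,\mathcal G\subset C_c^\infty(\operatorname{int}M)$.

Unit vectors of $\mathcal G$ are negligible near $Z^+$, with all derivatives. This holds uniformly, since it holds for every sequence of such vectors. Therefore $\varphi\mapsto\omega\varphi$ is an isometry up to a negligible error, and
$$\dim\mathcal R=\dim\mathcal G\ge2(1-\eta)\ell,\qquad \|(\Delta_g-E)c\|_{L^2}=O(h^\infty)\|c\|_{L^2}\quad(c\in\mathcal R). \tag{2}$$

Let $\mathcal Y$ be the span of the Dirichlet eigenfunctions of $M$ with eigenvalues in $[E-1,E+1]$. By Weyl's law and the bound on the area, the set
$$\mathbb L:=\{\ell \mid \dim\mathcal Y\le2(1+\eta)\ell\} \tag{3}$$
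is infinite. From now on $\ell\in\mathbb L$.

## 3. The quasimodes detect all non-positive solutions

For $u,v\in H^1(M)$ we set
$$q(u,v):=\int_M(\nabla u\cdot\nabla v-Euv)\,dA_g,\qquad q(u):=q(u,u).$$
An *approximate solution* is a sequence $u$ which is moderate in $H^1(M)$ and for which $(\Delta_g-E)u$ is negligible in $L^2(M)$. No boundary condition is imposed. We call it *non-positive* if moreover
$$\|u\|_{H^1}=1,\qquad u\perp\mathcal R\text{ in }L^2,\qquad q(u)\le O(h^\infty).$$

Let $\mathcal V\subset L^2(S^2)$ be the space of real spherical polynomials $V$ of degree at most $3\ell$ such that
$$\int_{S^2}V\varphi\varphi'=0\quad\text{for all }\varphi,\varphi'\in\mathcal G. \tag{4}$$
For $V\in\mathcal V$ we put $B_Vu:=\Pi_{\mathcal R}(\omega Vu)$.

**Theorem 3.1 (Coupling potential).** *There is a moderate sequence $V\in\mathcal V$, $\ell\in\mathbb L$, with the following property. If $u$ is a non-positive approximate solution, indexed by any infinite subset of $\mathbb L$, then $B_Vu$ is not negligible.*

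The proof is a dimension count. Lemma 3.2 deals with functions concentrated at the boundary. Lemma 3.3 then reduces the problem to a space of small dimension. Lemma 3.4 shows that a single solution can be coupled to many more quasimodes than that dimension. A random potential then works for all solutions at once.

On a collar $\Omega_j$, $j\ge1$, we use polar coordinates $(\theta,\phi)$ about $p_j$ and put $s:=\log\tan(\theta/2)$. The metric becomes $a(s)(ds^2+d\phi^2)$, where $a=\sin^2\theta$ is increasing in $s$. The boundary is $\{s=s_0\}$.

**Lemma 3.2 (Positivity in the collars).** *Let $w$ be an approximate solution supported in the parts $\{\theta\le4\delta\}$ of the collars. Then, for a constant $C_0$,*
$$\|w\|_{H^1}^2\le C_0h^{-2}q(w)+O(h^\infty).$$

*Proof.* We use a Rellich identity on each collar, with norms taken with respect to $ds\,d\phi$. The function $F:=w_{ss}+w_{\phi\phi}+Eaw$ is negligible in $L^2$. Put
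$$e(s):=\int(w_s^2-w_\phi^2+Eaw^2)\,d\phi .$$
By interior $H^2$ regularity,
$$e'(s)=Ea'\int w^2\,d\phi+2\int w_sF\,d\phi\ge2\int w_sF\,d\phi .$$
Since $e$ vanishes for $\theta>4\delta$, we get $e(s)\le2\|w_s\|\|F\|=O(h^\infty)$. Hence
$$q(w)=2\|w_s\|^2-\int e\,ds\ge2\|w_s\|^2-O(h^\infty).$$
Poincaré's inequality bounds $\|w\|_{L^2}$ by a multiple of $\|w_s\|$. The claim follows from $\|w\|^2_{H^1}=q(w)+(E+1)\|w\|_{L^2}^2$. ∎

**Lemma 3.3 (Few solutions).** *There are spaces $\mathcal S\subset H^1(M)$ with $\dim\mathcal S\le6\eta\ell$ and the following property. For every non-positive approximate solution $u$ there are a non-positive approximate solution $\tilde u\in\mathcal S$ and moderate scalars $\alpha$ such that $\omega\tilde u\approx\alpha\,\omega u$.*

*Proof.* Let $\mathcal F$ be the span of the Fourier modes $|m|\le4\delta\ell$ on the boundary circles. Then $\dim\mathcal F\le b(8\delta\ell+1)\le2\eta\ell$.

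We first remove the other modes. For $|m|>4\delta\ell$ and $\theta\le3\delta$ we have $m^2-Ea\ge m^2/4$. Let $w_m$ solve $w_m''=(m^2-Ea)w_m$, with value $1$ at $\theta=\delta$ and $0$ at $\theta=3\delta$. The maximum principle gives $0\le w_m\le e^{-|m|(s-s_0)/2}$. By the equation, $|w_m'|$ obeys the same bound up to a factor $O(|m|)$. Cutting off $w_m$ in $\{2\delta<\theta<3\delta\}$ therefore causes an error which is exponentially small in $|m|$.

Summing over these $m$, we write $u=u_0+u_1$, where both terms are approximate solutions. Here $u_1$ is supported in the parts $\{\theta\le3\delta\}$ of the collars and contains only modes $|m|>4\delta\ell$, while $u_0|_{\partial M}\in\mathcal F$. Note that $\omega u_1=0$ and $u_0\perp\mathcal R$.

Green's formula and the orthogonality of Fourier modes give $q(u_1,u_0)\approx0$. Thus $q(u_0)+q(u_1)\le O(h^\infty)$. Lemma 3.2 now yields
$$q(u_0)\le O(h^\infty),\qquad\|u_1\|_{H^1}^2\le C_0h^{-4}\|u_0\|_{L^2}^2+O(h^\infty).$$
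Hence $\alpha:=\|u_0\|_{H^1}^{-1}$ is moderate, and $v:=\alpha u_0$ is a non-positive approximate solution with boundary values in $\mathcal F$.

Let $R_\perp$ be the Dirichlet resolvent at $E$ on $\mathcal Y^\perp$, extended by zero on $\mathcal Y$. Its norm on $L^2$ is at most $1$. Let $L\colon\mathcal F\to H^2(M)$ be a moderate linear extension operator. We set
$$Pf:=Lf-R_\perp(\Delta_g-E)Lf,\qquad\mathcal S:=(\mathcal Y\cap\mathcal R^\perp)+(1-\Pi_{\mathcal R})P\mathcal F .$$
By (2), we have $\Pi_{\mathcal Y}c\approx c$ in $H^2$ for unit vectors $c\in\mathcal R$. So in the orthogonal decomposition $\mathcal Y=(\mathcal Y\cap\mathcal R^\perp)\oplus\Pi_{\mathcal Y}\mathcal R$, the second summand has dimension $\dim\mathcal R$. By (2) and (3), $\dim\mathcal S\le4\eta\ell+2\eta\ell$.

With $f=v|_{\partial M}$ we have
$$(1-\Pi_{\mathcal Y})(v-Pf)=R_\perp(\Delta_g-E)v,$$
which is negligible in $H^2$. Decompose $\Pi_{\mathcal Y}(v-Pf)$ as above and apply $1-\Pi_{\mathcal R}$, which fixes $v$. This shows that $v$ differs from an element of $\mathcal S$ by an $H^2$-negligible term. Normalizing that element gives $\tilde u$. ∎

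We put $n:=\lceil\kappa\ell/2\rceil$, so that $\dim\mathcal S\le n/2$. For $\varphi,\psi\in\mathcal H_\ell$, Lemma A.1 provides an even polynomial $V[\varphi,\psi]$ of degree at most $2\ell$ and norm $O(\|\varphi\|\|\psi\|)$ such that
$$\int_{S^2}V[\varphi,\psi]\,YY'=\langle Y,\varphi\rangle\langle Y',\psi\rangle+\langle Y,\psi\rangle\langle Y',\varphi\rangle\qquad(Y,Y'\in\mathcal H_\ell). \tag{5}$$

**Lemma 3.4 (Many couplings).** *Let $u$ be a non-positive approximate solution. Then the $n$-th largest singular value of the map $\mathcal V\to\mathcal R$, $V\mapsto B_Vu$, is not negligible.*

*Proof.* It suffices to find, along a subsequence, a space $\mathcal T\subset\mathcal G$ of dimension at least $n$ and a moderate linear map $\mathcal T\to\mathcal V$, $\varphi\mapsto V_\varphi$, such that
$$B_{V_\varphi}u\approx\omega\varphi\quad\text{uniformly for unit vectors }\varphi\in\mathcal T. \tag{6}$$
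We distinguish two cases.

*Case 1: $\mathrm{WF}(u)$ has no point over $Z^+\cap\operatorname{int}S$.*

Use cutoffs whose derivatives are supported in compact subsets of this set. They give $u\approx u_0+u_1+u_2$ in $H^1$, a sum of approximate solutions with disjoint supports. Here $u_0$ is supported in $\operatorname{int}\Omega_0$, the function $u_1$ is as in Lemma 3.2, and $u_2$ is supported in $S\setminus Z$.

By condition 4 of Definition 2.1, $u_0$ is negligible. Since $q(u_2)\approx0$, we have $q(u_1)\le O(h^\infty)$, so $u_1$ is negligible by Lemma 3.2. The function $u_2$ is an approximate eigenfunction on the round sphere. Hence $u_2\approx Y$ for some $Y\in\mathcal H_\ell$, whose $L^2$ norm is comparable to $h$. As $u\perp\mathcal R$, we may take $Y\perp\mathcal G$. By (5), the choice $\mathcal T:=\mathcal G$ and $V_\varphi:=\|Y\|^{-2}V[\varphi,Y]$ satisfies (4) and (6).

*Case 2: there is a point $\zeta\in\mathrm{WF}(u)$ over $Z^+\cap\operatorname{int}S$.*

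Let $\Gamma$ be the arc of the geodesic through $\zeta$ given by Lemma 2.3. The great circles which miss $Z^+$ and strictly separate the endpoints of $\Gamma$ form an open set $\mathcal O$ of measure greater than $\kappa/\pi-\eta$.

Each $\gamma\in\mathcal O$ meets $\Gamma$ at some point $x\notin Z^+$. Near $x$, the arc $\Gamma$ follows a great circle $\gamma'$. Following $\Gamma$ back towards $\zeta$, we see that $\gamma'$ meets $Z^+$. Thus $\gamma'\ne\gamma$ and $\gamma'\notin C$. Choose $0<r<1/4$ with $B(x,4r)\cap Z^+=\emptyset$. All sufficiently small patches $U$ about $\gamma$ and $U'$ about $\gamma'$ have these properties:

- $U'$ is disjoint from $U$ and from $C$;
- circles in $U$ meet circles in $U'$ only inside $B(x,r/2)\cup B(-x,r/2)$.

By Vitali's theorem there are finitely many such data $(U_i,U_i',x_i,r_i)$, independent of $\ell$, for which the $U_i$ are disjoint and have total measure greater than $\kappa/\pi-\eta$. We set
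$$\mathcal T:=\mathcal G\cap\bigoplus_i\mathcal H(U_i),\qquad\text{so that}\quad\dim\mathcal T\ge2(\kappa/\pi-2\eta)\ell\ge n .$$

By Lemma A.2, there are moderate $Y_i\in\mathcal H_\ell$ with $u\approx Y_i$ on $B(x_i,r_i)$. Let $Y_i'$ be the projection of $Y_i$ onto $\mathcal H(U_i')$. We claim that, along a subsequence, all $\|Y_i'\|$ are bounded below by a power of $h$.

Choose a neighbourhood $\mathcal N$ of $\zeta$ so small that, for each $i$, its unit covectors flow within $\operatorname{int}M$ to covectors over $B(x_i,r_i)$ which are tangent to circles in $\operatorname{int}U_i'$. Let $A_0$ be a pseudodifferential operator microsupported in $\mathcal N$ and elliptic at $\zeta$. Pass to a subsequence on which $\|A_0u\|$ is bounded below by a power of $h$. Suppose that some $Y_i'$ were negligible along a further subsequence. By (W1), the wavefront set of $u$ along that subsequence would avoid $\mathcal N$, so $A_0u$ would be negligible. This proves the claim.

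Thus $\psi_i:=Y_i'/\|Y_i'\|^2$ is moderate and $\langle Y_i,\psi_i\rangle=1$. Moreover $\Pi_{\mathcal G}\psi_i\approx0$, because $U_i'\cap C=\emptyset$. Let $\chi_i\in C_c^\infty(B(x_i,r_i))$ equal $1$ on $B(x_i,r_i/2)$. For a unit vector $\varphi=\sum_i\varphi_i\in\mathcal T$, with $\varphi_i\in\mathcal H(U_i)$, put
$$V_i:=2\chi_iV[\varphi_i,\psi_i].$$
By Lemma A.1 (ii), $V[\varphi_i,\psi_i]$ is negligible outside $B(\pm x_i,r_i/2)$. It is even, and so is every product $YY'$ in (5). Hence $V_i$ satisfies (5) for the pair $\varphi_i,\psi_i$, up to a negligible error. For unit vectors $\varphi',\varphi''\in\mathcal G$ we obtain
$$\int V_i\varphi'\varphi''\approx0,\qquad\int V_i\varphi'u\approx\int V_i\varphi'Y_i\approx\langle\varphi',\varphi_i\rangle .$$

The sum $\sum_iV_i$ differs negligibly from its projection onto the polynomials of degree at most $3\ell$. By Lemma A.1 (i), a further negligible correction, linear in $\varphi$, makes (4) exact. The result is $V_\varphi\in\mathcal V$, and it satisfies (6). ∎

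*Proof of Theorem 3.1.* For $N\in\mathbb N$, let $\mathcal K_N$ be the set of $u\in\mathcal S$ with
$$\|u\|_{H^1}=1,\qquad\|(\Delta_g-E)u\|_{L^2}\le h^N,\qquad q(u)\le h^N .$$
There is an $N$ such that, for all large $\ell$ and all $u\in\mathcal K_N$, the singular value in Lemma 3.4 is at least $h^N$. Otherwise a diagonal choice with $N\to\infty$ would contradict that lemma. We fix this $N$ and use a standard net argument.

Let $V$ be a standard Gaussian vector in $\mathcal V$. Since $\dim\mathcal V\le(3\ell+1)^2$ and $\|V\|_\infty\le(3\ell+1)\|V\|_{L^2}$, we have $\|V\|_\infty\le h^{-3}$ with probability at least $1/2$. Put $\beta:=h^{2N+4}$. For each $u\in\mathcal K_N$, the singular value decomposition gives
$$\mathbb P\big(\|B_Vu\|\le2\beta\big)\le(2\beta h^{-N})^n .$$
The set $\mathcal K_N$ contains a $\beta h^3$-net with at most $(3\beta^{-1}h^{-3})^{n/2}$ points. The probability that $\|B_Vu\|\le2\beta$ at some point of the net is therefore at most $(12h)^{n/2}$, which tends to zero.

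Hence there is $V\in\mathcal V$ with $\|V\|_\infty\le h^{-3}$ and $\|B_Vu\|\ge\beta$ on all of $\mathcal K_N$. Given a non-positive approximate solution $u$, the sequence $\tilde u$ of Lemma 3.3 eventually lies in $\mathcal K_N$. Since $B_V\tilde u\approx\alpha B_Vu$, the sequence $B_Vu$ is not negligible. ∎

## 4. Reversal of the inequality at one index

**Theorem 4.1 (Reversed inequality (I)).** *Let $g$ be admissible, $m\in\mathbb N$ and $\varepsilon>0$. There is $w\in C^\infty(M)$ with $\|w\|_{C^m}<\varepsilon$ such that $(1+w)g$ is admissible and satisfies $\lambda_k<\mu_{k+1}$ for some $k\ge m$.*

Lemma 4.2 lets us concentrate a potential on very small discs. Proposition 4.4 solves a model problem in which an arbitrary symmetric matrix may be added on $\mathcal R$. We then realize this model by a conformal factor.

**Lemma 4.2 (Concentration on small discs).** *There are $\sigma\in C^\infty(S^2)$, moderate in each $C^m$, supported in finitely many discs whose radii add up to $O(h)$, and such that*
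$$\int_{S^2}(\sigma-1)F\approx0$$
*whenever $\|F\|_{C^j}=O(h^{-N-j})$ for some $N$ and all $j$.*

*Proof.* Let $\varsigma\ge0$ be the $\mathbb Z^2$-periodization of $h^{-6}\chi(y/h^3)$, where $\chi$ is a bump function of integral $1$. Take a finite partition of unity $\chi_i$ subordinate to charts, and set $\sigma:=\sum_i\chi_i(x)\varsigma(x/h^2)$, each term in its own chart. The support is covered by $O(h^{-4})$ discs of radius $O(h^5)$.

The Fourier coefficients of $\varsigma$ are bounded by $1$, and the constant one equals $1$. After $j$ integrations by parts, the frequency $\nu\in\mathbb Z^2\setminus\{0\}$ contributes $O(h^{j-N}|\nu|^{-j})$ to the integral. Summing over $\nu$ gives the claim. ∎

With $V$ from Theorem 3.1, we set
$$Bu:=\Pi_{\mathcal R}(\sigma\omega Vu).$$
This operator is moderate on $L^2$. By (W1), (W2) and Lemma 4.2, we have $Bu\approx B_Vu$ for every approximate solution $u$. So Theorem 3.1 holds with $B$ in place of $B_V$.

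**Definition 4.3 (Balanced form).** Let $X_0$ be a closed subspace of a Hilbert space $X$, both depending on $\ell$. A moderate quadratic form is *balanced on $(X,X_0)$* if the operators representing it on $X$ and on $X_0$ have moderate inverses and the same finite negative index.

This property is preserved by the following operations:

- a change of variables which is moderate, has a moderate inverse and maps $X_0$ onto itself;
- adding to both spaces, or removing from both, a finite-dimensional direct summand of the form which has a moderate inverse;
- a perturbation of norm $O(h^N)$, for $N$ large enough.

We apply this to the following spaces, equipped with the $H^1$ norm:
$$X:=H^1(M)\cap\mathcal R^\perp,\qquad X_0:=H_0^1(M)\cap\mathcal R^\perp .$$

**Proposition 4.4 (Tuning).** *There is a moderate symmetric operator $D$ on $\mathcal R$ such that*
$$q(v)+2\langle Bv,c\rangle+\langle Dc,c\rangle \tag{7}$$
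*is balanced on $(X\oplus\mathcal R,X_0\oplus\mathcal R)$.*

*Proof.* For $t\in[0,1]$ put $q_t(v):=q(v)+t\|Bv\|^2$. Suppose that $v\in X$ is a unit vector with
$$q_t(v,w)=\nu\langle v,w\rangle_{L^2}\quad\text{for all }w\in X_0, \tag{8}$$
and that $\nu$ and $Bv$ are negligible. Split a general $w\in H_0^1(M)$ along $X_0\oplus\mathcal R$ and use (2). This gives $|q(v,w)|\le O(h^\infty)\|w\|_{L^2}$, so $v$ is an approximate solution. By Theorem 3.1, it is then impossible that $q(v)\le O(h^\infty)$. We use this observation twice.

*Step 1: choice of $t$.* Let $\nu_1(t)\le\nu_2(t)\le\dots$ be the eigenvalues of $q_t$ on $X_0$ relative to the $L^2$ norm. If an eigenvalue and the image under $B$ of a normalized eigenvector $v$ were both negligible, then $q(v)$ would be negligible too. The observation excludes this. Hence there is an $N$ such that, for all $t$, every $L^2$-normalized eigenvector with $|\nu_j(t)|\le h^N$ satisfies $\|Bv\|\ge h^N$.

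The functions $\nu_j$ are continuous, non-decreasing and piecewise analytic, with derivative $\|Bv\|^2$ for a suitable normalized eigenvector $v$. So the set of $t$ with $|\nu_j(t)|\le h^{2N+3}$ has measure at most $2h^3$. By Weyl's law it is empty for all but $O(h^{-2})$ indices $j$. We fix $t$ outside all these sets. Then $q_t$ has a moderate inverse on $X_0$.

*Step 2: positivity on solutions.* Let $X_1$ be the $q_t$-orthogonal complement of $X_0$ in $X$. Then $X=X_0\oplus X_1$, with moderate projections. There is an $N'$ such that
$$q_t(y)+h^{-N'}\|By\|^2\ge h^{N'}\|y\|_{H^1}^2\quad\text{for all }y\in X_1 . \tag{9}$$
Otherwise we find a sequence of unit vectors violating (9) with $N'\to\infty$. Since $q_t(y)\ge-E$, the sequence $By$ is negligible, and $q(y)\le O(h^\infty)$. As (8) holds with $\nu=0$, this contradicts the observation.

*Step 3: choice of $D$.* Define $J\colon\mathcal R\to X_0$ by $q_t(Jc,w)=\langle c,Bw\rangle$ for all $w\in X_0$. Then $G:=BJ$ is moderate and symmetric. It has $O(h^{-1})$ eigenvalues, so we can choose $\tau\in[h^{N'}/2,h^{N'}]$ such that $G-\tau$ has a moderate inverse. For $v=w+y$ with $w\in X_0$ and $y\in X_1$ we have
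$$\begin{aligned}q_t(v)&+2\langle Bv,c\rangle+\langle(G-\tau)c,c\rangle\\&=q_t(w+Jc)-\tau\|c-\tau^{-1}By\|^2+\big(q_t(y)+\tau^{-1}\|By\|^2\big).\end{aligned}$$
The change of variables $(w,y,c)\mapsto(w+Jc,\,y,\,c-\tau^{-1}By)$ preserves the subspace $\{y=0\}$. By (9), the left-hand side is therefore balanced on $(X\oplus\mathcal R,X_0\oplus\mathcal R)$.

Completing the square in $c$ on the left-hand side, we find that
$$q(v)+\langle TBv,Bv\rangle,\qquad T:=t-(G-\tau)^{-1},$$
is balanced on $(X,X_0)$. Add to $T$ a multiple of the identity, bounded by a sufficiently high power of $h$, so that $T$ has a moderate inverse and the form stays balanced. Set $D:=-T^{-1}$. Then (7) equals
$$q(v)+\langle TBv,Bv\rangle+\langle D(c-TBv),c-TBv\rangle,$$
which is balanced. ∎

*Proof of Theorem 4.1.* By Lemma A.1 (i), there is a moderate polynomial $W$ of degree at most $2\ell$ with
$$\int_{S^2}W\varphi\varphi'=\langle D(\omega\varphi),\omega\varphi'\rangle\quad\text{for all }\varphi,\varphi'\in\mathcal G .$$
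For a large integer $K$ we set
$$Q:=\sigma\omega\,(h^KV+h^{2K}W),\qquad w:=-Q/E .$$
Since $\sigma$, $V$ and $W$ do not depend on $K$, we have $\|w\|_{C^m}\to0$ as $\ell\to\infty$ when $K$ is large.

The Dirichlet integral is conformally invariant. Hence the quadratic form of $\Delta_{g'}-E$, for $g':=(1+w)g$, is
$$q'(u)=q(u)+\int_MQu^2\,dA_g .$$
Write $u=v+h^{-K}c$. This identifies $H^1(M)$ with $X\oplus\mathcal R$ and $H_0^1(M)$ with $X_0\oplus\mathcal R$.

By (2), the terms $q(v,c)$ and $q(c)$ are negligible. By (4) and Lemma 4.2, and because $\mathcal G$ is negligible near $Z^+$, we have uniformly for unit vectors $c\in\mathcal R$
$$\int_M\sigma\omega Vc^2\,dA_g\approx0,\qquad\int_M\sigma\omega Wc^2\,dA_g\approx\langle Dc,c\rangle .$$
Negligible terms remain negligible after multiplication by $h^{-2K}$. Expanding $q'$, we find
$$q'(v+h^{-K}c)=q(v)+2\langle Bv,c\rangle+\langle Dc,c\rangle+O(h^{K-N})\big(\|v\|_{H^1}^2+\|c\|^2\big),$$
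where $N$ does not depend on $K$.

Fix $K$ large. By Proposition 4.4, for all large $\ell\in\mathbb L$ the form $q'$ is non-degenerate on $H^1(M)$ and on $H_0^1(M)$, with the same negative index $k$. For the metric $g'$ this says
$$\lambda_k<E<\mu_{k+1}.$$
The metrics $g'$ are uniformly comparable to $g$, so $k\to\infty$ as $\ell\to\infty$.

Finally, $w$ vanishes on all $\Omega_j$, and its support is covered by discs whose radii add up to $O(h)$. The inequalities in conditions 1–3 of Definition 2.1 are strict, and condition 4 is unaffected. So $g'$ is admissible for large $\ell$. ∎

## 5. Reversal of the inequality at infinitely many indices

**Theorem 5.1 (Reversed inequality (II)).** *Every smooth compact connected surface $M$ with non-empty boundary carries a $C^\infty$ Riemannian metric such that*
$$\lambda_k<\mu_{k+1}\quad\text{for infinitely many }k .$$
*Such metrics can be found in the conformal class of any admissible metric, arbitrarily close to it in $C^\infty$.*

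*Proof.* Let $g_0$ be admissible; such metrics exist by Lemma 2.2. Fix $m_0\in\mathbb N$ and $0<\varepsilon<1/2$. Applying Theorem 4.1 repeatedly, we obtain admissible metrics $g_j=f_jg_0$, with $f_0=1$, and indices $k_1<k_2<\dots$ such that
$$\lambda_{k_j}(g_j)<\mu_{k_j+1}(g_j).$$
By the min–max principle, there is $\varepsilon_j>0$ such that this inequality persists for $fg_0$ whenever $\|f-f_j\|_\infty\le\varepsilon_j$. At step $j$ we choose the perturbation so small that
$$\|f_j-f_{j-1}\|_{C^{m_0+j}}\le2^{-j}\min\{\varepsilon,\varepsilon_1,\dots,\varepsilon_{j-1}\}.$$
Then $f_j$ converges in $C^\infty(M)$ to a positive function $f$. It satisfies $\|f-1\|_{C^{m_0}}\le\varepsilon$ and $\|f-f_j\|_\infty\le\varepsilon_j$ for all $j\ge1$. The metric $fg_0$ has the required properties. ∎

If $E$ is not a Dirichlet eigenvalue, the Dirichlet-to-Neumann map $\Lambda(E)$ sends the boundary value of a solution of $\Delta_gu=Eu$ to its outward normal derivative.

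**Corollary 5.2 (Caps, membranes and the Dirichlet-to-Neumann map).**

(i) *For all sufficiently small $\delta>0$, the spherical cap of radius $\pi-\delta$ has arbitrarily $C^\infty$-small conformal perturbations for which (1) fails infinitely often.*

(ii) *Every smooth bounded simply connected domain $\Omega\subset\mathbb R^2$ carries a positive density $\rho\in C^\infty(\overline\Omega)$ for which the eigenvalues of $-\rho^{-1}(\partial_x^2+\partial_y^2)$ violate (1) infinitely often.*

(iii) *For the metrics of Theorem 5.1, $\Lambda(E)$ is positive definite on an unbounded open set of energies $E$.*

*Proof.* For (i), take $b=1$, let the glued piece be the round disc $B(p_0,\delta)$, and combine Lemma 2.2 with Theorem 5.1.

For (ii), pull back a metric from (i) by a conformal map from $\Omega$ onto the cap. Such a map extends to a diffeomorphism of the closures.

For (iii), let $\lambda_k<E<\mu_{k+1}$. The form $q$ at this energy is non-degenerate with negative index $k$ on both $H^1(M)$ and $H_0^1(M)$. It is therefore positive on the $q$-orthogonal complement of $H_0^1(M)$. This complement is the space of solutions of $\Delta_gu=Eu$, and on it $q$ is the form of $\Lambda(E)$. ∎

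## Appendix

We prove the two facts on spherical harmonics used above. The bijectivity in the first one goes back to Colin de Verdière [2]. We also need a bound and a localization property.

**Lemma A.1 (Matrices as potentials).**

(i) *The map $\mathsf T\colon V\mapsto\Pi V\Pi$ is a bijection from $\bigoplus_{k=0}^\ell\mathcal H_{2k}$ onto the symmetric operators on $\mathcal H_\ell$. Its inverse is bounded from the Hilbert–Schmidt norm to $L^2$, uniformly in $\ell$.*

(ii) *Put $V[\varphi,\psi]:=\mathsf T^{-1}(\varphi\otimes\psi+\psi\otimes\varphi)$. Let $U,U'$ be disjoint patches, and let $\varphi\in\mathcal H(U)$ and $\psi\in\mathcal H(U')$ be moderate. Then $V[\varphi,\psi]$ is negligible on every compact set which contains no intersection point of a circle in $U$ with a circle in $U'$.*

*Proof.* The adjoint $\mathsf T^*$ restricts an integral kernel to the diagonal. Hence $\mathsf T^*\mathsf T$ has kernel $\Pi(x,y)^2$, where $\Pi(x,y)=\frac{2\ell+1}{4\pi}P_\ell(x\cdot y)$. Adams' formula [1] for the Legendre polynomials states that
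$$P_\ell^2=\sum_{k=0}^\ell\frac{4k+1}{2\ell+2k+1}\,\frac{A_k^2A_{\ell-k}}{A_{\ell+k}}\,P_{2k},\qquad A_j:=\frac{\Gamma(j+\frac12)}{\sqrt\pi\,\Gamma(j+1)} .$$
So $\mathsf T^*\mathsf T$ acts on $\mathcal H_{2k}$, $0\le k\le\ell$, by the scalar
$$c_k=\frac{(2\ell+1)^2}{4\pi(2\ell+2k+1)}\,\frac{A_k^2A_{\ell-k}}{A_{\ell+k}} .$$
The sequence $A_j$ is decreasing and comparable to $(j+1)^{-1/2}$. Therefore $c_k$ is bounded below by a positive absolute constant. Both spaces in (i) have dimension $(\ell+1)(2\ell+1)$, and (i) follows.

For (ii), note that $V[\varphi,\psi]=2(\mathsf T^*\mathsf T)^{-1}(\varphi\psi)$. By (W2), the wavefront set of $\varphi\psi$ lies over the intersection points. It consists of sums of two non-parallel unit covectors, so it is a compact subset of $\{0<|\xi|<2\}$.

By Stirling's formula, $1/c_k$ is a smooth function of $h(2k+\frac12)$, bounded with all derivatives on compact subsets of $(0,2)$, uniformly in $h$. Hence
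$$V[\varphi,\psi]\approx F_h\big(h\sqrt{\Delta+1/4}\,\big)(\varphi\psi),$$
where $F_h$ is bounded in $C_c^\infty((0,2))$. The operator on the right is pseudodifferential, so it does not enlarge the wavefront set. ∎

**Lemma A.2 (Local solutions are spherical harmonics).** *Let $x\in S^2$ and $0<r<1/4$. Suppose that $u$ is moderate and $(\Delta-E)u$ is negligible in $L^2(B(x,4r))$. Then there is a moderate $Y\in\mathcal H_\ell$ with $u\approx Y$ in $L^2(B(x,r))$.*

*Proof.* The operator $A:=\sqrt{\Delta+1/4}-h^{-1}$ has integer spectrum, and
$$\Pi=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-itA}\,dt .$$
Let $\chi\in C_c^\infty(B(x,3r))$ equal $1$ on $B(x,2r)$. Let $\tilde u\approx\chi u$ be compactly microlocalized, as in (W1), and put
$$w:=A\tilde u=\big(\sqrt{\Delta+1/4}+h^{-1}\big)^{-1}(\Delta-E)\tilde u .$$
The wavefront set of $w$ consists of unit covectors over the closed annulus with radii $2r$ and $3r$.

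Among these covectors, consider those whose geodesic reaches $\overline B(x,r)$ at a time in $[0,\pi]$, and those for which this happens at a time in $[-\pi,0]$. Any such time has modulus at most $4r$. Since $\overline B(x,r)$ is convex, the two compact sets are disjoint. A microlocal partition of unity gives $w=w_1+w_2$, where $\mathrm{WF}(w_2)$ avoids the first set and $\mathrm{WF}(w_1)$ avoids the second.

The function $e^{-i\pi A}\tilde u$ is concentrated near $-x$. On $B(x,r)$ we therefore have, by (W2),
$$u\approx\tilde u-e^{-i\pi A}\tilde u=i\int_0^\pi e^{-itA}w\,dt\approx i\int_{-\pi}^\pi e^{-itA}w_1\,dt=2\pi i\,\Pi w_1 .$$
We take for $Y$ the real part of the right-hand side. ∎
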